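\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheoremstyle{named}{8pt}{6pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{statement}{}
\DeclareMathOperator{\Holant}{Holant}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\title{A Short Proof of the Dichotomy for Cubic Bipartite\\ Holant Problems with Complex Algebraic Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of Liu's dichotomy for $\Holant(f\mid{=_3})$, where $f$ is a fixed symmetric Boolean ternary signature with complex algebraic entries. The original proof divides the signatures by the spectrum of a gadget matrix, treats the small projective orders separately, and relies on machine-checked polynomial certificates. We replace this division by one chain of reductions. Apart from rank-one signatures, generalized equalities, and two families that count perfect matchings, every $f$ simulates a weighted binary equality. That signature removes the degree restriction, and the tractable list can then be read from the Boolean \#CSP dichotomy. The main step shows that the gadget matrices cannot form a finite projective group, by averaging a two-vertex construction over the group. No classification of finite groups is used, and every calculation can be checked by hand.

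\section{1. Introduction and the dichotomy}

A Holant problem places a function, called a signature, at each vertex of a graph. It asks for the sum, over all Boolean labelings of the edges, of the product of these functions. We consider cubic bipartite graphs with one symmetric signature $f$ on the left and ternary equality on the right. In the language of counting constraint satisfaction (\#CSP), $f$ is the only constraint and each variable must be used exactly three times.

This model has few gadgets. In any gadget, the numbers of left and right dangling edges are congruent modulo three. So no gadget is unary, and no binary gadget has both edges on the same side.

The model was classified for nonnegative weights by Fan--Cai \cite{FC}, for rational weights by Cai--Fan--Liu \cite{CFL}, and for complex algebraic weights by Liu \cite{Liu}. We reprove the last theorem in full.

\subsection{1.1 The problem and the model of computation}

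We write $[s_0,\dots,s_k]$ for the symmetric function of $k$ bits that takes the value $s_j$ on inputs of Hamming weight $j$. Let $f=[f_0,f_1,f_2,f_3]$ have algebraic entries, and let $e=[1,0,0,1]$. Given a cubic bipartite multigraph $G$ with sides $L$ and $R$, the problem $\Holant(f\mid e)$ asks for
\[
Z_f(G)=\sum_{\sigma}\ \prod_{x\in L}f_{|\sigma|_x}\prod_{y\in R}e_{|\sigma|_y}.
\]
Here $\sigma$ runs over the labelings of the edges by bits, and $|\sigma|_x$ counts the edges at $x$ labeled one.

The signature is not part of the input. Values are computed exactly in $K=\mathbb Q(f_0,f_1,f_2,f_3)$, and a reduction may compute in a fixed finite extension of $K$. Running time is bit complexity. Reductions, written $\le_T$, are polynomial-time Turing reductions.

\subsection{1.2 The dichotomy}

We call $f$ \emph{rank one} if $f=u^{\otimes3}$ for a vector $u$, possibly zero, and a \emph{generalized equality} if $f_1=f_2=0$. The \emph{reversal} of $f$ is $[f_3,f_2,f_1,f_0]$. For $\lambda\ne0$ put
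\[
\Gamma_\lambda[s_0,s_1,\dots,s_k]=[s_0,\lambda s_1,\dots,\lambda^ks_k].
\]
The set $\mathcal T$ consists of the rank-one signatures, the generalized equalities, and the signatures $c\,\Gamma_\omega h$, where $c\ne0$, $\omega^3=1$, and $h$ or its reversal is one of
\begin{equation}
[1,0,\pm1,0],\quad[1,1,-1,-1],\quad[1,-1,-1,1],\quad[1,i,1,i],\quad[1,-i,1,-i].\tag{1}
\end{equation}

\begin{statement}[Theorem A (Liu's dichotomy)]
Let $f$ be a symmetric Boolean ternary signature with complex algebraic entries. If $f\in\mathcal T$, then $\Holant(f\mid e)$ is in FP. If $f\notin\mathcal T$, then it is \#P-hard.
\end{statement}

\subsection{1.3 Relation to earlier work}

The proof in \cite{Liu} searches for a unary signature whose contraction with $f$ is hard by the binary dichotomy of Kowalczyk--Cai \cite{KC}. The search splits according to whether a gadget matrix is singular, has a repeated eigenvalue, or has projective order $2$, $3$, $4$, $5$, at least $6$, or infinity. It uses the list of finite subgroups of $\operatorname{PGL}_2(\mathbb C)$, tables of resultants, and certificates with 3,220 terms. We use none of these, and no result of \cite{Liu}.

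We do keep several earlier ideas, proving each in the form we need. Splitting a rank-one matrix into unaries in this model is due to Fan--Cai \cite{FC}, who also proved the hardness of $[0,1,0,0]$. The matrix $A$ of Section 2.3, the ternary gadget in Lemma 6, and the edge count that leads to perfect matchings appear in \cite{CFL,Liu}. The padding argument in Lemma 4 is that of Lin--Wang \cite[Section 3]{LW}. Inverting a gadget of finite order by taking a power is the anti-gadget idea of Cai--Kowalczyk--Williams \cite{CKW}.

The passage from ternary equality to unrestricted \#CSP goes back to Cai--Huang--Lu \cite{CHL}. Li--Huang--Zheng \cite{LHZ} follow it in the cubic bipartite model for nonnegative weights. For complex weights, Liu \cite[Section 1.4]{Liu} remarks that an invertible left binary and an invertible diagonal right binary would lead to a counting CSP, and that the difficulty is to obtain them. Sections 4 and 5 resolve that difficulty directly, and they are the new part of this paper.

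Finite groups of binary gadgets are studied in \cite{Xia,HF,Liu}. The condition that our averaging argument produces is known as first-order orthogonality \cite{SC}. It is usually obtained by joining a signature to its conjugate, which is impossible here. Finally, Zhou \cite{Zhou} has recently given a Holant dichotomy for every finite domain, with a proof of about ninety pages. Its criterion is a general decidable test, from which the list $\mathcal T$ would still have to be extracted. We do not use it.

\subsection{1.4 Proof organization and published inputs}

For hardness we simulate the following signatures in turn:
\[
\text{a rank-one matrix}\ \longrightarrow\ \text{a right unary}\ \longrightarrow\
\text{an invertible left binary}\ \longrightarrow\ [1,0,\lambda].
\]
Sections 2 and 3 set up the tools and show that the last signature suffices. Section 4 produces the first signature, and Section 5 proves the three arrows.

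We cite two complexity results. In $\#\mathrm{CSP}(\mathcal F)$, functions from $\mathcal F$ are applied to tuples of Boolean variables, with no restriction on the number of occurrences, and their product is summed over all assignments. Let $\mathcal P$ be the class of products of unary functions, binary equalities, and binary disequalities. Let $\mathcal A$ be the class of functions that vanish outside an affine subspace of $\mathbb F_2^k$ and are equal on it to $c\,i^{Q(x)}$, where $c$ is a constant and
\[
Q(x)=\sum_j a_jx_j+2\sum_{j<l}a_{jl}x_jx_l,\qquad a_j,a_{jl}\in\mathbb Z.
\]

\begin{statement}[Theorem I (Cai--Lu--Xia \cite{CLX})]
Let $\mathcal F$ be a finite set of functions of Boolean variables with complex algebraic values. Then $\#\mathrm{CSP}(\mathcal F)$ is in FP if $\mathcal F\subseteq\mathcal P$ or $\mathcal F\subseteq\mathcal A$, and is \#P-hard otherwise.
\end{statement}

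\begin{statement}[Theorem II (Dagum--Luby \cite{DL})]
Computing the number $\#\mathrm{PM}(G)$ of perfect matchings of a cubic bipartite graph $G$ is \#P-hard.
\end{statement}

We also use three textbook facts about a group $\mathcal G\le\operatorname{GL}_2(\mathbb C)$. If $\mathcal G$ has finite exponent, then it is finite (Burnside \cite{Bur}). If it is finite, then it preserves a Hermitian inner product \cite[Section 1.3]{Serre}. If it is finite, consists of unitary matrices, and preserves no line, then Schur's lemma \cite[Section 2.2]{Serre} gives
\begin{equation}
\avg_{X\in\mathcal G}XMX^*=\tfrac12(\tr M)\,I\qquad\text{for every $2\times2$ matrix }M.\tag{2}
\end{equation}

\subsection{1.5 The tractable signatures}

\begin{statement}[Proposition 1]
A symmetric ternary signature $f$ lies in $\mathcal T$ if and only if $f\in\mathcal P$ or $\Gamma_\omega f\in\mathcal A$ for some $\omega$ with $\omega^3=1$. For such $f$, the problem $\Holant(f\mid e)$ is in FP.
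\end{statement}

\begin{proof}
A ternary function in $\mathcal P$ either has a unary tensor factor or has two complementary strings as its support. If it is symmetric, it is accordingly rank one or a generalized equality. Conversely, both kinds lie in $\mathcal P$.

Now let $h\in\mathcal A$ be symmetric and ternary, and not a generalized equality. Its support contains all strings of weight one or all strings of weight two. Being affine, the support is a parity class or the whole cube. The class $\mathcal A$ is closed under scaling and reversal, so we may assume $h_0=1$.

On the even class, $h=[1,0,t,0]$ with $t^4=1$. Since $Q(110)+Q(101)+Q(011)$ is even, $t^3=\pm1$, and so $t=\pm1$. On the whole cube, symmetry gives $h=[1,t,\varepsilon t^2,\varepsilon t^3]$ with $t^4=1$ and $\varepsilon=\pm1$. This is rank one for $\varepsilon=1$ and gives the last four signatures of (1) for $\varepsilon=-1$. Conversely, all the signatures in (1) lie in $\mathcal A$. This proves the equivalence.

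In every nonzero term of $Z_f(G)$, the number of edges labeled one is a multiple of three. Hence $Z_{\Gamma_\omega f}(G)=Z_f(G)$ when $\omega^3=1$. Each instance is also a \#CSP instance, so Theorem I supplies the algorithm.
\end{proof}

\section{2. Gadgets and their matrices}

This section describes gadgets without reference to a basis and introduces the construction used in Section 4.

\subsection{2.1 Ports and simulation}

Let $V=\mathbb C^2$. A signature with $p$ \emph{left ports} and $q$ \emph{right ports} is a tensor in $V^{\otimes p}\otimes(V^*)^{\otimes q}$. Thus $f$ has three left ports and $e$ has three right ports. A left unary is a column and a right unary is a row. A \emph{straddled} signature has one port of each kind; it is a matrix whose row index is the left port. We write $f(v,\cdot,\cdot)$ for $f$ with the row $v$ attached to one port, and similarly for other contractions.

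A \emph{gadget} over a finite set $\mathcal S$ of signatures consists of copies of members of $\mathcal S$, with some left ports joined to right ports. We identify it with the tensor obtained by contracting the joined ports. A gadget $\Omega$ without free ports is a \emph{network}, and $\Holant(\mathcal S)$ is the problem of computing its value $Z(\Omega)$. In particular, $\Holant(\{f,e\})$ is $\Holant(f\mid e)$.

We say that $\mathcal S$ \emph{simulates} a signature $s$ if $s$ has algebraic entries and
\[
\Holant(\mathcal S\cup\{s\})\le_T\Holant(\mathcal S).
\]
A set simulates all algebraic multiples of its gadgets. If $\mathcal S$ simulates $s$ and $\mathcal S\cup\{s\}$ simulates $t$, then $\mathcal S$ simulates $t$.

\subsection{2.2 Changes of basis}

A contraction can be computed in any basis $b_0,b_1$ of $V$, with the dual basis in $V^*$. This is Valiant's holographic transformation \cite{Val}. We write $f=[f_0,f_1,f_2,f_3]$ and $e=[e_0,e_1,e_2,e_3]$ for the coordinates \emph{in the basis currently in use}. The term generalized equality always refers to the standard basis.

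\begin{statement}[Lemma 2 (equality in an arbitrary basis)]
In every basis, $(e_0,e_1)\ne(0,0)$. If $e_1=e_2=0$, then the basis is the standard one up to scaling and order.
\end{statement}

\begin{proof}
In standard coordinates, $e(x,y,\cdot)$ is the entrywise product of $x$ and $y$. So the row $e(b_0,b_0,\cdot)=(e_0,e_1)$ is nonzero. The row $e(b_0,b_1,\cdot)=(e_1,e_2)$ vanishes only if $b_0$ and $b_1$ have disjoint supports.
\end{proof}

\subsection{2.3 Serial and parallel composition}

Joining straddled gadgets $X$ and $Y$ in series gives $XY$. Placing them in parallel between one $f$ and one $e$ gives another straddled gadget, which we call $\mu(X,Y)$.

\begin{center}
\begin{tikzpicture}
\node[draw,minimum size=8mm] (f) at (0,0) {$f$};
\node[draw,circle,minimum size=8mm] (e) at (4,0) {$e$};
\node[draw,rounded corners] (x) at (2,0.6) {$X$};
\node[draw,rounded corners] (y) at (2,-0.6) {$Y$};
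\draw (-1.2,0)--(f) (f)--(x) (x)--(e) (f)--(y) (y)--(e) (e)--(5.2,0);
\end{tikzpicture}
\end{center}

In any basis, put
\[
F=\begin{pmatrix}f_0&f_1&f_1&f_2\\f_1&f_2&f_2&f_3\end{pmatrix},\qquad
E=\begin{pmatrix}e_0&e_1&e_1&e_2\\e_1&e_2&e_2&e_3\end{pmatrix}.
\]
The row indices of $X$ and $Y$ meet $e$, and their column indices meet $f$. Therefore
\begin{equation}
\mu(X,Y)=F\,(X\otimes Y)^TE^T.\tag{3}
\end{equation}
For diagonal arguments this becomes
\begin{equation}
\mu\bigl(\diag(1,x),\diag(1,y)\bigr)=N_0+(x+y)N_1+xyN_2,\qquad
N_k=\binom{f_k}{f_{k+1}}(e_k,\ e_{k+1}).\tag{4}
\end{equation}
With plain edges in place of $X$ and $Y$ we obtain the gadget
\begin{equation}
A=\mu(I,I)=N_0+2N_1+N_2,\qquad\text{which is }
\begin{pmatrix}f_0&f_2\\f_1&f_3\end{pmatrix}\text{ in the standard basis.}\tag{5}
\end{equation}

\section{3. Interpolation, absorption, and the sources of hardness}

Sections 3.1 and 3.2 give two ways to simulate a signature that need not be a gadget. Sections 3.3 and 3.4 connect our problem to Theorems I and II.

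\subsection{3.1 Matrix interpolation}

An invertible matrix has \emph{finite projective order} if some positive power of it is scalar.

\begin{statement}[Lemma 3 (interpolation)]
Let $H$ be an invertible straddled gadget over a finite set $\mathcal S$ of algebraic signatures. Then $\mathcal S$ simulates $H^{-1}$. If $H$ has infinite projective order, then $\mathcal S$ also simulates a matrix of rank one.
\end{statement}

\begin{proof}
If the order is finite, then $H^{-1}$ is a multiple of a positive power of $H$. Suppose the order is infinite. By Cayley--Hamilton, $H^k=a_kI+b_kH$, and no two of the pairs $(a_k,b_k)$ are proportional.

The value of a network with $m$ copies of $aI+bH$ is a homogeneous polynomial of degree $m$ in $(a,b)$. Replacing every copy by the chain $H^k$ evaluates this polynomial at $(a_k,b_k)$. The values for $k=1,\dots,m+1$ determine it. The linear system involved lies in a fixed number field and has entries of polynomial bit length, so it can be solved in polynomial time.

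Thus $\mathcal S$ simulates $aI+bH$ for all algebraic $a,b$. These matrices include $H^{-1}$. They also include $H-\theta I$ for an eigenvalue $\theta$, which has rank one because $H$ is not scalar.
\end{proof}

\subsection{3.2 Absorbing one factor of a rank-one matrix}

\begin{statement}[Lemma 4 (absorption)]
Suppose $\{f,e\}$ simulates $uv$, where $u$ is an algebraic column and $v$ is an algebraic row. Suppose some network $\Theta$ over $\{f,e,u\}$ contains $u$ and has nonzero value. Then $\{f,e\}$ simulates $v$.
\end{statement}

\begin{proof}
Let $\Theta$ contain $k\ge1$ copies of $u$, and let $\Omega$ be a network over $\{f,e,v\}$ with $m$ copies of $v$. If $k$ divides $m$, add $m/k$ disjoint copies of $\Theta$ and pair each $u$ with a $v$. The result is a network over $\{f,e,uv\}$ with value $Z(\Omega)Z(\Theta)^{m/k}$, from which we recover $Z(\Omega)$.

For each other residue $r$ modulo $k$, fix in advance a network $\Omega_r$ over $\{f,e,v\}$ with nonzero value whose number of copies of $v$ is congruent to $r$, if there is one. These finitely many choices do not depend on the input. Now let $m\equiv r$. If there is no $\Omega_r$, then $Z(\Omega)=0$. Otherwise add $k-1$ disjoint copies of $\Omega_r$ to $\Omega$, apply the first case, and divide by $Z(\Omega_r)^{k-1}$.
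\end{proof}

\subsection{3.3 A diagonal binary removes the degree restriction}

\begin{statement}[Lemma 5 (reduction from \#CSP)]
Suppose $\{f,e\}$ simulates the left binary $d=[1,0,\lambda]$, written in the standard basis, with $\lambda\ne0$. If $f\notin\mathcal T$, then $\Holant(f\mid e)$ is \#P-hard.
\end{statement}

\begin{proof}
For $k\ge1$, arrange $k$ copies of $e$ and $k$ copies of $d$ alternately in a cycle. This gadget has $k$ free right ports and signature $[1,0,\dots,0,\lambda^k]$. It acts as a variable with $k$ occurrences that pays a factor $\lambda$ for each occurrence of the value one. Use these cycles as variables, use $f$ and $d$ as constraints, and charge each factor $\lambda$ to the adjacent constraint. Unused variables contribute a factor of two each. We obtain
\[
\#\mathrm{CSP}(\{\Gamma_\lambda f,\Gamma_\lambda d\})\le_T\Holant(f\mid e),\qquad
\Gamma_\lambda d=[1,0,\lambda^3].
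\]

If $\Gamma_\lambda f\in\mathcal P$, then $f\in\mathcal P$. If both functions lie in $\mathcal A$, then $\lambda^3$ is a power of $i$. In that case $\omega=\lambda^4$ satisfies $\omega^3=1$, and $\Gamma_\omega f=\Gamma_{\lambda^3}(\Gamma_\lambda f)\in\mathcal A$. Proposition 1 excludes both possibilities, so Theorem I gives hardness.
\end{proof}

\subsection{3.4 Two families that count perfect matchings}

We say that $f$ has \emph{matching type} if one of the following holds.
\begin{itemize}
\item[(M1)] In some basis, $e_0=f_2=f_3=0$ and $f_1\ne0$.
\item[(M2)] In the standard basis, $f$ is a nonzero multiple of $[0,1,0,0]$ or $[0,0,1,0]$.
\end{itemize}

\begin{statement}[Lemma 6 (matching type)]
If $f$ has matching type, then $\Holant(f\mid e)$ is \#P-hard.
\end{statement}

\begin{proof}
Let $G$ be a cubic bipartite graph with $n$ vertices on each side. By Theorem II it suffices to compute $\#\mathrm{PM}(G)$.

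In case (M1), evaluate $Z_f(G)$ in the given basis. A nonzero term has at most one edge labeled one at each left vertex, and at least one at each right vertex. The sides have equal size, so these edges form a perfect matching. Hence $Z_f(G)=(f_1e_1)^n\,\#\mathrm{PM}(G)$. The constant $f_1e_1$ is nonzero by Lemma 2. It lies in $K$, since the two-vertex instance has value $3f_1e_1$.

In case (M2), scale $f$ and complement all bits if necessary, so that $f=[0,1,0,0]$. Join each of three copies of $f$ to each of two copies of $e$. If the two equalities carry different bits, the three free ports must be zero. If both carry zero, the free ports must be one. They cannot both carry one. So this gadget is $[2,0,0,1]$, and attaching an $e$ to each free port gives the right signature $[2,0,0,0,0,0,1]$ of arity six.

Put one such signature on every edge of $G$. Put three copies of $f$ at every vertex of $G$, and join each copy to the signatures on the three incident edges. The nonzero terms correspond to the perfect matchings of $G$, each of which omits $2n$ edges. The value is therefore $4^n\,\#\mathrm{PM}(G)$.
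\end{proof}

\section{4. Finite groups and the rank-one matrix}

Lemma 3 gives no rank-one matrix when every invertible gadget has finite projective order. Those gadgets then form a finite projective group. We show that such a group is incompatible with the operation $\mu$.

\begin{statement}[Proposition 7 (a rank-one matrix)]
If $f$ is neither rank one nor a generalized equality, then $\{f,e\}$ simulates a straddled matrix of rank one.
\end{statement}

\begin{proof}
Suppose not. By Lemma 3, every nonzero straddled gadget over $\{f,e\}$ is invertible and has finite projective order. By (5), $A$ is not diagonal in the standard basis. Hence $A$ is invertible and not scalar.

\subsection{4.1 An invariant inner product}

Let $\mathcal C$ be the set of complex multiples of straddled gadgets over $\{f,e\}$. It is closed under products and under $\mu$. Put $\mathcal G=\mathcal C\cap\operatorname{SL}_2(\mathbb C)$.

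A nonzero straddled gadget has entries in $K$ and has a scalar power. So it is diagonalizable, and its eigenvalue ratio is a root of unity of degree at most $2[K:\mathbb Q]$ over $\mathbb Q$. There are only finitely many such roots. Hence there is one $m\ge1$ with $X^m=\pm I$ for all $X\in\mathcal G$. It follows that $\mathcal G$ is a group of finite exponent, and is therefore finite.

Fix a $\mathcal G$-invariant Hermitian inner product on $V$. Then
\begin{equation}
\text{in an orthonormal basis, every member of $\mathcal C$ is a multiple of a unitary matrix.}\tag{6}
\end{equation}
The multiple may be zero.

\subsection{4.2 The group preserves a line}

In this case $\mathcal G$ also preserves the orthogonal line. Choose an orthonormal basis in which all of $\mathcal C$ is diagonal. Since $A$ is now diagonal, this basis is not the standard one up to scaling and order. By Lemma 2, $(e_1,e_2)\ne(0,0)$. Exchanging the basis vectors if necessary, assume $e_1\ne0$.

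The matrix $A$ is a nonzero multiple of $\diag(1,\zeta)$ for a root of unity $\zeta\ne1$. So the matrix (4) lies in $\mathcal C$ whenever $x$ and $y$ are powers of $\zeta$. The pairs $(x,y)=(1,1),(1,\zeta),(\zeta,\zeta)$ give three coefficient vectors $(1,x+y,xy)$ with determinant $(\zeta-1)^3\ne0$. Hence $N_0,N_1,N_2$ are all diagonal:
\[
f_ke_{k+1}=f_{k+1}e_k=0\qquad(k=0,1,2).
\]
From $e_1\ne0$ we get $f_0=f_2=0$. Then $f_1\ne0$, because $f$ is not rank one, and so $e_0=e_2=0$. With $s=f_1e_1\ne0$ and $t=f_3e_3$, the matrix (4) is
\[
\diag\bigl((x+y)s,\ s+xyt\bigr).
\]

By (6), its two diagonal entries have the same modulus. The pairs $(1,1)$ and $(\zeta,\zeta^{-1})$ give the same second entry. So $|\zeta+\zeta^{-1}|=2$, which forces $\zeta=-1$. The pair $(1,-1)$ now gives $t=s$. But then the pair $(1,1)$ gives $A=2sI$, a contradiction.

\subsection{4.3 The group preserves no line}

Work in any orthonormal basis. As $X$ and $Y$ run independently over $\mathcal G$, the matrix $W=(X\otimes Y)^T$ runs over a group of unitary matrices. Applying (2) to the transposed group in each tensor factor gives
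\[
\avg WMW^*=\avg W^*MW=\tfrac14(\tr M)\,I
\]
for every $4\times4$ matrix $M$. By (3), $\mu=\mu(X,Y)$ equals $FWE^T$, so
\[
\avg\mu\mu^*=\tfrac14\tr(EE^*)\,FF^*,\qquad
\avg\mu^*\mu=\tfrac14\tr(FF^*)\,\overline{EE^*}.
\]
Every $\mu\mu^*$ and every $\mu^*\mu$ is scalar by (6), and both traces are positive. Therefore
\begin{equation}
FF^*\text{ and }EE^*\text{ are scalar in every orthonormal basis.}\tag{7}
\end{equation}

The condition on $E$ determines the inner product. Let $\eta_0,\eta_1$ be the coordinate vectors of the standard dual basis, so that $e=\eta_0^{\otimes3}+\eta_1^{\otimes3}$. Let $S$ be the matrix with columns $\eta_0,\eta_1$, and write
\[
S^*S=\begin{pmatrix}p&r\\\bar r&q\end{pmatrix},\qquad p,q>0,\quad |r|^2<pq.
\]
From $E=\sum_j\eta_j(\eta_j\otimes\eta_j)^T$ we obtain
\[
EE^*=\sum_{j,l}(\eta_j^T\bar\eta_l)^2\,\eta_j\eta_l^*
=S\begin{pmatrix}p^2&\bar r^2\\r^2&q^2\end{pmatrix}S^*.
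\]
By (7), the middle matrix is a multiple of $(S^*S)^{-1}$. That is, for some $c$,
\[
\begin{pmatrix}p^2&\bar r^2\\r^2&q^2\end{pmatrix}
=c\begin{pmatrix}q&-r\\-\bar r&p\end{pmatrix}.
\]
The diagonal entries give $p=q=c$. The other entries give $|r|^2=p|r|$, and $|r|<p$ forces $r=0$. Thus $S$ is a multiple of a unitary matrix. After we rescale the inner product, the standard basis is orthonormal.

We may therefore apply (6) and (7) in the standard basis. There the first and last columns of $F$ form $A$, and both middle columns equal $\phi=(f_1,f_2)^T$. Hence
\[
FF^*=AA^*+2\phi\phi^*.
\]
Both $FF^*$ and $AA^*$ are scalar. So $\phi\phi^*$ is a scalar matrix of rank at most one, and $\phi=0$. This makes $f$ a generalized equality, a contradiction.
\end{proof}

\section{5. From the rank-one matrix to a diagonal binary}

Throughout this section, \emph{$f$ is not rank one, is not a generalized equality, and does not have matching type}. Each step tries a few small gadgets and shows that they cannot all fail.

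\subsection{5.1 A right unary}

\begin{statement}[Lemma 8]
The set $\{f,e\}$ simulates a nonzero right unary $v$.
\end{statement}

\begin{proof}
Factor the matrix of Proposition 7 as $uv$, with $u$ and $v$ algebraic and nonzero. Put $w=e(u,u,\cdot)$. By Lemma 4, it suffices to show that one of the three networks
\[
e(u,u,u),\qquad f(w,w,w),\qquad wAu
\]
has nonzero value. Suppose all three vanish, and take a basis with $b_0=u$.

The first value is $e_0$. So $e_0=0$ and $w=(0,e_1)$, where $e_1\ne0$ by Lemma 2. The second value is $e_1^3f_3$, so $f_3=0$. By (5), the third is $e_1(f_1e_0+2f_2e_1+f_3e_2)=2e_1^2f_2$, so $f_2=0$. Finally $f_1\ne0$, because $f$ is not rank one. This is the excluded case (M1).
\end{proof}

Fix this $v$. In the rest of the section, all gadgets are over $\{f,e,v\}$, and we ignore nonzero scalar factors when calling a tensor a gadget.

\subsection{5.2 An invertible left binary}

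\begin{statement}[Lemma 9]
Some symmetric left binary gadget is invertible.
\end{statement}

\begin{proof}
Suppose not. The gadget $f(v,\cdot,\cdot)$ is nonzero, since otherwise $f=[f_0,0,0,0]$ in a basis with $v=(0,1)$. Being symmetric and singular, it equals $\alpha\otimes\alpha$ for a nonzero column $\alpha$. Take a basis with $b_0=\alpha$, so that $f(v,\cdot,\cdot)=[1,0,0]$. Joining both of its ports to $e$ gives the row $(e_0,e_1)$. Attaching that row to $f$ gives the left binary
\[
g'=e_0[f_0,f_1,f_2]+e_1[f_1,f_2,f_3].
\]

Suppose first that $v\alpha=0$. Then $v$ is a multiple of $(0,1)$, so $f_1\ne0$ and $f_2=f_3=0$. Now $0=\det g'=-(e_0f_1)^2$ gives $e_0=0$. This is the excluded case (M1).

Suppose instead that $v\alpha\ne0$, and choose $b_1$ with $vb_1=0$. Then $v$ is a multiple of $(1,0)$, so $f=[f_0,0,0,f_3]$. Here $f_0f_3\ne0$, because $f$ is not rank one. The gadget $f(v,v,\cdot)$ is a nonzero multiple of $\alpha$, so the right binary $e(\alpha,\cdot,\cdot)=[e_0,e_1,e_2]$ is a gadget. Two copies of it, placed in parallel between two copies of $f$, give a left binary $g''$. We have
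\[
g'=[f_0e_0,\ 0,\ f_3e_1],\qquad g''=[f_0^2e_0^2,\ f_0f_3e_1^2,\ f_3^2e_2^2].
\]
Both are singular, so $e_0e_1=0$ and $e_1^4=e_0^2e_2^2$. These equations force $e_1=0$. Then $e_0\ne0$ by Lemma 2, and so $e_2=0$. By Lemma 2 again, the basis is standard up to scaling and order. Hence $f$ is a generalized equality, which was excluded.
\end{proof}

\subsection{5.3 A diagonal left binary}

\begin{statement}[Lemma 10]
The set $\{f,e\}$ simulates a left binary that equals $[1,0,\lambda]$ in the standard basis, with $\lambda\ne0$.
\end{statement}

\begin{proof}
Work in the standard basis. By Lemma 8, it suffices to simulate an invertible diagonal left binary from $\{f,e,v\}$. Let $g=[g_0,g_1,g_2]$ be the gadget of Lemma 9. If $g_1=0$ we are done, so assume $g_1\ne0$.

Suppose some left unary gadget $u$ has $u_0u_1\ne0$. Then the right binary $h=e(u,\cdot,\cdot)=\diag(u_0,u_1)$ is invertible, and $gh$ is an invertible straddled gadget. Lemma 3 simulates $(gh)^{-1}$. Joining its right port to $g$ gives the diagonal left binary $(gh)^{-1}g=h^{-1}$.

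Otherwise every nonzero left unary gadget is a multiple of $b_0$ or $b_1$. Attaching $v$ to $g$ gives one of them, say $b_j$. Then $e(b_j,b_j,\cdot)=b_j^T$ is a right unary gadget. Attaching it to $g$ gives column $j$ of $g$, whose entry in position $1-j$ is $g_1\ne0$. So $b_{1-j}$ is a gadget too, and hence both rows $(1,0)$ and $(0,1)$ are gadgets.

Attaching these rows to two ports of $f$ gives the left unaries $(f_k,f_{k+1})^T$. Therefore $f_kf_{k+1}=0$ for $k=0,1,2$. Since $f$ is not a generalized equality, it is $[0,f_1,0,f_3]$ with $f_1\ne0$, or $[f_0,0,f_2,0]$ with $f_2\ne0$. Since (M2) is excluded, the other displayed entry is also nonzero. Attaching $(0,1)$ in the first case, or $(1,0)$ in the second, gives the required binary $[f_1,0,f_3]$ or $[f_0,0,f_2]$.
\end{proof}

\section{6. Proof of Theorem A}

\begin{proof}
If $f\in\mathcal T$, Proposition 1 gives a polynomial-time algorithm. Let $f\notin\mathcal T$, so that $f$ is neither rank one nor a generalized equality. If $f$ has matching type, the problem is \#P-hard by Lemma 6. Otherwise Lemma 10 simulates a left binary $[1,0,\lambda]$ with $\lambda\ne0$, and the problem is \#P-hard by Lemma 5.
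\end{proof}

\end{document}
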